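# Phase retrieval from 4n − 4 space-time samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aldroubi, Krishtal and Tang gave sufficient conditions for recovering a real vector $x$ from samples $|\phi A^tx|$. Over $\mathbb C^n$, the best known guarantee for one sensor uses $n^2$ samples. We prove a complex, necessary and sufficient version of their theorem with linearly many samples. For one sensor and almost every $A$, we show that $4n-4$ consecutive samples suffice, and that this number cannot be lowered in any dimension $n\ge2$. We also treat Jordan blocks, repeated eigenvalues and Schrödinger evolutions. In the real case we remove their hypothesis of iteration regularity and characterize phase retrieval for every invertible matrix.

## 1. Background and results

A *sensor* is a nonzero row vector $\phi$, and $\Phi$ is a finite set of sensors. A family of row vectors $\psi$ *does phase retrieval* on a space if the numbers $|\psi x|$ determine every $x$ in that space up to a unimodular scalar.

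We call $\Phi$ *locally complementary* for a matrix if, for any two complex eigenvectors $u,v$ (possibly equal), some $\phi\in\Phi$ has $(\phi u)(\phi v)\ne0$. This is the condition of [1] in coordinate-free form: a subfamily satisfies the spanning condition used there exactly when it annihilates no eigenvector. Put $r_\phi=\dim\operatorname{span}\{\phi A^t:t\ge0\}$.

### Previous results

* **Real signals.** The main theorem of Aldroubi, Krishtal and Tang [1] assumes that $A$ is real and "iteration regular", a spectral condition implying invertibility. It says that if $\Phi$ is locally complementary, then the rows $\phi A^t$, $0\le t<2r_\phi-1$, do phase retrieval on $\mathbb R^n$. The proof uses the complement property, which is not sufficient over $\mathbb C$.
* **Complex signals.** Beinert and Hasannasab [3] show that $n^2$ samples from one sensor suffice if the $n^2$ products $\lambda_j\bar\lambda_k$ of eigenvalues are distinct and the sensor annihilates no eigenvector. Their polarization method [2] also uses quadratically many samples to recover all signals. The linear counts in these papers use several designed sensors and exclude some signals.
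* **Quantum evolutions.** Kech [9] obtains linear counts using generic observables of unrestricted rank, with at least $n$ outcomes in the unitary case. Jaming and Mayeli [8] prove uniqueness for nonresonant Schrödinger evolutions on graphs observed at all vertices, under conditions on the eigenvectors. They note that discretizing their measurements gives far more than $4n$ samples.
* **Unstructured frames.** Generic families of $4n-4$ vectors do phase retrieval [5], and $4n-O(\log n)$ vectors are necessary [7]. Li [11] showed that a nonempty open set of families of $4n-5$ vectors fails. Up to a change of basis, orbits depend on only $n$ complex parameters, so the genericity results [5, 11] do not apply to them.

### Setting

Every invertible complex matrix is an exponential. We write
$$A=e^{\tau K},\qquad K\in\mathbb C^{n\times n},$$
where $\tau\in\mathbb R$ is the time step. Let $\kappa_1,\dots,\kappa_d$ be the distinct eigenvalues of $K$, with spectral projections $P_j$. Write $K=\sum\kappa_jP_j+Z$ with $Z$ nilpotent, and let $\mu$ be the size of the largest Jordan block. Put
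$$\omega_{jk}=\kappa_j+\bar\kappa_k,\qquad d_\phi=\#\{j:\phi P_j\ne0\},\qquad \nu(d)=\max(1,4d-4).$$
Adapting the terminology of [3], we call $K$ *collision-free* if the $d^2$ numbers $\omega_{jk}$ are distinct.

For fixed $K$ and $\Phi$, a statement holds **for generic $\tau$** if both of the following are true:

* **(G1)** It holds for every real $\tau$ outside a set with no finite accumulation point.
* **(G2)** If $K$ and the sensors have algebraic entries, it holds for *every* nonzero real algebraic $\tau$, for example $\tau=1$.

Some exceptional steps are unavoidable. If $K=\operatorname{diag}(0,1+\pi i)$ and $\tau=1$, then $A$ is real, and a real sensor cannot distinguish $x$ from $\bar x$.

### New results

**Theorem 1.** *Let $K$ be collision-free and let $\Phi$ be arbitrary. For generic $\tau$, the following are equivalent.*

1. *The rows $\phi A^t$, with $\phi\in\Phi$ and $0\le t<(2\mu-1)\nu(d_\phi)$, do phase retrieval on $\mathbb C^n$.*
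2. *The rows $\phi e^{sK}$, with $\phi\in\Phi$ and $s\in\mathbb R$, do phase retrieval on $\mathbb C^n$.*
3. *$\Phi$ is locally complementary for $K$, and the rows in (2) do phase retrieval on each generalized eigenspace of $K$.*

If $K$ is diagonalizable, the last condition just says that $\Phi$ does phase retrieval on each eigenspace. The count is then $\max(1,4r_\phi-4)$ per sensor, the complex counterpart of $2r_\phi-1$ in [1].

**Theorem 2 (exact threshold for one sensor).** *Let $n\ge2$ and fix a sensor $\phi$.*

(a) *For almost every $A\in\mathbb C^{n\times n}$, the $4n-4$ rows $\phi,\phi A,\dots,\phi A^{4n-5}$ do phase retrieval.*

(b) *For a nonempty open set of matrices $A$, the first $4n-5$ of these rows do not.*

For $d\ge2$, neither Hermitian nor skew-Hermitian generators are collision-free. The next result makes no assumption on the spectrum.

**Theorem 3.** *Let $K$ be arbitrary, and assume:*

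**(H)** *If $H\in\mathbb C^{n\times n}$ has rank one or two and $KH+HK^*$ is a scalar multiple of $H$, then $\phi H\phi^*\ne0$ for some $\phi\in\Phi$.*

*Then, for generic $\tau$, the rows $\phi A^t$, with $\phi\in\Phi$ and $0\le t<(2\mu-1)\nu(d)$, do phase retrieval on $\mathbb C^n$.*

Condition (H) is a low-rank form of the Hautus observability test. Its rank-one part is exactly local complementarity. The hypotheses of [8] imply (H), so $4n-4$ equally spaced times suffice in that setting, for generic $\tau$.

For simple spectrum, two sensors achieve a *total* of $4n-4$ samples.

**Theorem 4.** *Let $K$ have $n\ge2$ distinct eigenvalues, with eigenvectors $e_j$. Let $\phi_0,\phi_1$ be sensors, neither of which annihilates any $e_j$, and put $\rho_j=\phi_1e_j/\phi_0e_j$. Suppose the $n^2$ pairs $(\omega_{jk},\rho_j\bar\rho_k)$ are distinct. Then, for generic $\tau$, the rows*
$$\phi_{t\bmod2}\,A^t,\qquad 0\le t<4n-4,$$
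*do phase retrieval.*

For every $K$ with simple spectrum, almost every pair of sensors satisfies these hypotheses.

Call a skew-Hermitian $K$ *nonresonant* if the $\omega_{jk}$ with $j\ne k$ are distinct. For such $K$, the distinctness hypothesis of Theorem 4 says that the $|\rho_j|$ are distinct. This is also necessary, since otherwise two suitably scaled eigenvectors have the same intensities at all times. For the same reason, one sensor never recovers all states of a unitary evolution when $n\ge2$. It does recover all but an explicit set.

**Theorem 5.** *Let $K$ be skew-Hermitian and nonresonant, and let $d_\phi\ge2$. For generic $\tau$ and every $x$, the samples $|\phi A^tx|$, $0\le t<6d_\phi-9$, determine $|\phi e^{sK}x|$ for all real $s$. If $d_\phi=n$, they determine, up to phase, every $x$ with at least three nonzero spectral components.*

Finally, we return to the real setting of [1].

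**Theorem 6.** *Let $A$ be any invertible real matrix and let the sensors be real. Let $m$ be the least common multiple of the orders of those ratios of eigenvalues of $A$ that are roots of unity. The following are equivalent.*

1. *The rows $\phi A^t$, $\phi\in\Phi$, $t\ge0$, do phase retrieval on $\mathbb R^n$.*
2. *Those with $t<r_\phi(r_\phi+1)/2$ do so.*
3. *The family $\{\phi A^s:\phi\in\Phi,\ 0\le s<m\}$ is locally complementary for $A^m$.*

*For each $n\ge2$, some system satisfying these conditions needs at least $\lfloor n^2/4\rfloor$ initial time levels.*

Thus the linear count in [1] cannot hold for all invertible matrices.

### Method

A family of rows $\psi$ fails to do phase retrieval on $\mathbb C^n$ if and only if some nonzero Hermitian matrix $H$ of rank at most two satisfies $\psi H\psi^*=0$ for every $\psi$ [4, Lemma 9].

We drop the Hermitian condition and study these equations over a non-archimedean field. There, vanishing samples force vertices of a Newton polygon, while the rank condition limits the number of vertices. Newton polygons of sums of products were studied in [10]. Counting along antidiagonals is familiar from determinantal ideals [12] and from the measurements constructed in [7].

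## 2. Three lemmas

### 2.1 Dominant blocks

Let $B$ be a nonzero matrix over a field with a non-archimedean absolute value. Partition it into blocks $B_{jk}$, $1\le j\le d$, $1\le k\le d'$. Let $w_{jk}\in[-\infty,\infty)$ be the logarithm of the largest absolute value of an entry of $B_{jk}$.

Given distinct reals $a_1,\dots,a_d$ and distinct reals $b_1,\dots,b_{d'}$, put
$$M(t)=\max_{j,k}\bigl(w_{jk}+t(a_j+b_k)\bigr).$$
Call $a_j+b_k$ the *slope* of $(j,k)$. Call $(j,k)$ *dominant* if it attains this maximum on a nonempty open interval.

**Lemma 7.** *If $\operatorname{rank}B\le2$, there are at most $\max(1,2d+2d'-4)$ dominant pairs.*

*Proof.* Relabel so that both $(a_j)$ and $(b_k)$ increase. Define the concave function
$$W(z)=\inf_t\,(M(t)-tz)\in[-\infty,\infty).$$
Then $w_{jk}\le W(a_j+b_k)$. If $(j,k)$ is dominant on an interval $J$, equality holds, and
$$W(z)\le w_{jk}-t(z-a_j-b_k)\qquad(z\in\mathbb R,\ t\in J).$$
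So $W$ has several supporting lines at the slope of a dominant pair, and it is not affine in any neighbourhood of that slope.

If $z,z'\in(z_-,z_+)$ and $z+z'=z_-+z_+$, concavity gives
$$W(z_-)+W(z_+)\le W(z)+W(z').\tag{1}$$
The inequality is strict when $z,z'$ are slopes of dominant pairs. Indeed, the right side is then finite, and equality would make $W$ affine on $[z_-,z_+]$.

Suppose three dominant pairs $(j_i,k_i)$ satisfy $j_1<j_2<j_3$ and $k_1>k_2>k_3$. For a permutation $\pi$ of $\{1,2,3\}$, set
$$S(\pi)=\sum_iW(a_{j_i}+b_{k_{\pi(i)}}).$$
If $i<i'$ and $\pi(i)>\pi(i')$, exchanging these two values replaces two arguments of $W$ by two strictly intermediate ones with the same sum. By (1), $S$ does not decrease. Any $\pi\ne\mathrm{id}$ can be sorted by such exchanges. The last exchange produces two dominant pairs, so it increases $S$ strictly. Hence
$$S(\pi)<S(\mathrm{id})=\sum_iw_{j_ik_i}\qquad(\pi\ne\mathrm{id}).$$

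Choose an entry of largest absolute value in each of the three blocks, and consider the $3\times3$ minor through these entries. Their product is strictly larger in absolute value than each of the other five terms. So the minor is nonzero, a contradiction.

Thus each of the $d+d'-1$ antidiagonals $j+k=\text{const}$ contains at most two dominant pairs. The first and last antidiagonals have only one position each, which gives the bound. ∎

### 2.2 A formal time step

Let $\Gamma\subset\mathbb C$ be the rational span of the $\kappa_j$ and $\bar\kappa_j$. We treat (G1) and (G2) together, with the following conventions.

* For (G1), let $F_0=\mathbb C$ and let $\sigma$ be an indeterminate.
* For (G2), let $F_0=\overline{\mathbb Q}$ and let $\sigma=\tau$, the given nonzero algebraic step.

Put $F=F_0(\sigma)$. Let $F[\Gamma]$ be the group algebra, with basis $q^\omega$ $(\omega\in\Gamma)$ and product $q^\omega q^{\omega'}=q^{\omega+\omega'}$.

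Since $\Gamma$ is countable, some real-linear map $\ell:\mathbb C\to\mathbb R$ is injective on $\Gamma$. Define
$$\Bigl|\sum c_\omega q^\omega\Bigr|=\max\{e^{\ell(\omega)}:c_\omega\ne0\},\qquad |0|=0.$$
This is a multiplicative non-archimedean absolute value, trivial on $F$. Extend it to an algebraic closure $\Omega$ of the fraction field of $F[\Gamma]$. The residue field
$$\widetilde\Omega=\{|z|\le1\}/\{|z|<1\}$$
contains $F$. We give $\Omega[T]$ the Gauss norm, the largest absolute value of a coefficient. It extends to an absolute value on $\Omega(T)$.

No conjugation is used on $\Omega$. Symbols such as $\phi^*$ and $Z^*$ denote fixed matrices over $F_0$.

The ring $R=F_0[\sigma][\Gamma]$ has an evaluation homomorphism to $\mathbb C$, given by $\sigma\mapsto\tau$ and $q^\omega\mapsto e^{\tau\omega}$.

**Lemma 8.** *Let $f_i,g_j$ be finitely many polynomials over $R$ in finitely many variables. Suppose every common zero of the $f_i$ over $\Omega$ is a zero of all the $g_j$. Then, for generic $\tau$, the evaluated polynomials have the same property over $\mathbb C$.*

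*Proof.* Apply the Nullstellensatz and clear denominators. This gives $0\ne D\in R$ and $e\ge1$ such that each $Dg_j^e$ lies in the ideal generated by the $f_i$ in the polynomial ring over $R$. The conclusion therefore holds whenever the value
$$D(\tau)=\sum_\omega p_\omega(\tau)e^{\tau\omega}$$
is nonzero.

For (G1), this is a nonzero entire function of $\tau$, so its zeros are isolated. For (G2), it is a nontrivial linear combination, with algebraic coefficients, of exponentials of distinct algebraic numbers. By the Lindemann–Weierstrass theorem, such a combination is nonzero. ∎

For an unknown $n\times n$ matrix $H$ and an integer $t$, define
$$f_{\phi,t}(H)=\sum_{j,k}q^{t\omega_{jk}}\,\phi P_je^{\sigma tZ}He^{\sigma tZ^*}P_k^*\phi^*.$$
Since $Z$ is nilpotent, this is a linear form over $R$. It evaluates to $(\phi A^t)H(\phi A^t)^*$. The condition $\operatorname{rank}H\le2$ is given by the vanishing of minors, so it can be included among the equations in Lemma 8.

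### 2.3 Reduction to the residue field

**Lemma 9.** *Let $B=(B_{jk})_{j,k\le d}$ be a nonzero block matrix over $\Omega[T]$, of rank at most two over $\Omega(T)$. Then $\mathbb R$ is a disjoint union of $L$ open intervals $J_1,\dots,J_L$ and $L-1$ points, and there are nonzero matrices $G_l$ over $\widetilde\Omega[T]$, with the following properties.*

(a) *Each $G_l$ has rank at most two. Its nonzero blocks are the reductions of $B_{jk}/\gamma_l$, for one $\gamma_l\in\Omega^\times$, and their positions all have the same value $\omega_{jk}=\omega_l$.*

(b) *If $h_l$ is the number of nonzero blocks of $G_l$, then $h_l\le2$ and $\sum_lh_l\le\nu(d)$.*

(c) *Let $t\in J_l$ be an integer, and let $\alpha,\beta$ be a row and a column over $F$, partitioned like $B$. If $\sum_{j,k}q^{t\omega_{jk}}\alpha_jB_{jk}(t)\beta_k=0$, then $\alpha G_l(t)\beta=0$.*

(d) *For every integer $c\ge1$, some $J_l$ contains at least $ch_l$ of the integers $0,\dots,c\nu(d)-1$.*

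*Proof.* Use §2.1 with $a_j=\ell(\kappa_j)$ and $b_k=\ell(\bar\kappa_k)$. Let the $J_l$ be the maximal open intervals on which the convex function $M$ is affine.

An affine function lying below $M$ and touching it at a point of $J_l$ agrees with $M$ on all of $J_l$. So the set $D_l$ of maximizing pairs is constant on $J_l$. Its members have the same $w_{jk}$ and the same slope $\ell(\omega_{jk})$, hence the same $\omega_{jk}=\omega_l$. The sets $D_l$ are disjoint, and Lemma 7 gives $\sum|D_l|\le\nu(d)$.

Choose $\gamma_l$ with $\log|\gamma_l|=w_{jk}$ for $(j,k)\in D_l$. For rational $t\in J_l$, consider
$$\bigl(\gamma_l^{-1}q^{t(\omega_{jk}-\omega_l)}B_{jk}(T)\bigr)_{j,k}.\tag{2}$$
This matrix comes from $B$ by scaling rows and columns, so it has rank at most two. Its blocks in $D_l$ equal $B_{jk}/\gamma_l$ and have norm one. All other blocks have norm less than one. Its reduction $G_l$ is therefore independent of $t$, satisfies (a), and has $h_l=|D_l|$.

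Distinct pairs with equal $\omega_{jk}$ lie in different block rows and different block columns. Thus $h_l\le\operatorname{rank}G_l\le2$, which proves (b).

For (c), put $T=t$ in (2), multiply by $\alpha$ and $\beta$, and reduce.

If (d) failed, we would have
$$c\nu(d)\le(L-1)+\sum_l(ch_l-1)\le c\nu(d)-1,$$
which is impossible. ∎

The lemma applies equally when the blocks are indexed by a subset of the eigenvalues.

## 3. Proofs of Theorems 1, 3 and 4

### Proof of Theorem 1

The implication (1)⇒(2) is immediate.

**(2)⇒(1).** Fix $\phi$ and put $c=2\mu-1$. Let $H$ be a matrix over $\Omega$, of rank at most two, with $f_{\phi,t}(H)=0$ for $0\le t<c\nu(d_\phi)$. Index by the $j$ with $\phi P_j\ne0$, and form the $d_\phi\times d_\phi$ matrix
$$B_{jk}(T)=\phi P_je^{\sigma TZ}He^{\sigma TZ^*}P_k^*\phi^*.$$
It has rank at most two, and its entries have degree less than $c$.

Suppose $B\ne0$. Apply Lemma 9 with $1\times1$ blocks and with all entries of $\alpha,\beta$ equal to one. Since $K$ is collision-free, each $G_l$ has exactly one nonzero entry, a polynomial of degree less than $c$. By (c) and (d), one of these polynomials vanishes at $c$ distinct integers. This is impossible in characteristic zero. Hence $B=0$.

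Apply Lemma 8, taking for the $g_j$ the coefficients of the polynomials $B_{jk}(T)$. For generic $\tau\ne0$, the same implication then holds for complex $H$. Take $H=xx^*-yy^*$. If $x$ and $y$ have the same samples at $\phi$, then
$$|\phi e^{sK}x|^2-|\phi e^{sK}y|^2=\sum_{j,k}e^{s\omega_{jk}}B_{jk}(s/\tau)=0\qquad(s\in\mathbb R).$$
There are finitely many sensors, so (2) implies (1) for generic $\tau$.

**(2)⇒(3).** Phase retrieval passes to subspaces, so only local complementarity needs proof. Suppose eigenvectors $u,v$ satisfy $(\phi u)(\phi v)=0$ for all $\phi$. If they are independent, then $u+v$ and $u-v$ are not proportional but have the same intensities. If they are dependent, then $u$ has the same intensities as $0$. Both cases contradict (2).

**(3)⇒(2).** Suppose $x,y$ have the same intensities for all real $s$. Define polynomials
$$X_{\phi j}(s)=\phi e^{sZ}P_jx,\qquad Y_{\phi j}(s)=\phi e^{sZ}P_jy.$$
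Exponentials with distinct exponents are linearly independent over the polynomials. Hence, on $\mathbb R$,
$$X_{\phi j}\overline{X_{\phi k}}=Y_{\phi j}\overline{Y_{\phi k}}\qquad\text{for all }\phi,j,k.\tag{3}$$
The case $j=k$, together with phase retrieval on each generalized eigenspace, gives $P_jy=\theta_jP_jx$ with $|\theta_j|=1$.

If $P_jx$ and $P_kx$ are nonzero, then $Z^aP_jx$ and $Z^bP_kx$ are eigenvectors for suitable $a,b\ge0$. Local complementarity gives a sensor for which both $X_{\phi j}$ and $X_{\phi k}$ are nonzero polynomials. Equation (3) now gives $\theta_j=\theta_k$. So $y$ is a unimodular multiple of $x$. ∎

### Proof of Theorem 3

Choose a basis adapted to the generalized eigenspaces, algebraic in case (G2). Put $c=2\mu-1$. By Lemma 8, it suffices to exclude a nonzero $H$ over $\Omega$, of rank at most two, with $f_{\phi,t}(H)=0$ for all $\phi$ and all $0\le t<c\nu(d)$.

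Given such an $H$, apply Lemma 9 to
$$B(T)=e^{\sigma TZ}He^{\sigma TZ^*},$$
with blocks given by the generalized eigenspaces. By (c) and (d), there is an $l$ such that, for $G=G_l$, every polynomial $\phi G(T)\phi^*$ vanishes at $c$ distinct integers. These polynomials have degree less than $c$, so they are zero.

The identity $B'=\sigma(ZB+BZ^*)$ holds block by block. Therefore $G'=\sigma(ZG+GZ^*)$. Let $E\ne0$ be the coefficient of the highest power of $T$ in $G$. Comparing top coefficients gives $ZE+EZ^*=0$. The top coefficients of the $3\times3$ minors give $\operatorname{rank}E\le2$. Using (a), we obtain
$$KE+EK^*=\omega_lE,\qquad \operatorname{rank}E\le2,\qquad \phi E\phi^*=0\quad(\phi\in\Phi).$$

Normalize one nonzero entry of $E$ to be $1$. We now have a polynomial system over the algebraically closed field $F_0$ with a solution in the extension $\widetilde\Omega$. By the Nullstellensatz, it has a solution over $F_0\subset\mathbb C$. This contradicts (H). ∎

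### Proof of Theorem 4

Use an eigenbasis in which $\phi_0=(1,\dots,1)$ and $\phi_1=(\rho_1,\dots,\rho_n)$. By Lemma 8, it suffices to exclude a nonzero $H$ over $\Omega$, of rank at most two, annihilated by the $4n-4$ forms $f_{\phi_{t\bmod2},t}$.

Apply Lemma 9 to $B=H$, with $1\times1$ blocks and $c=1$. Some $J_l$ contains at least $h_l\in\{1,2\}$ sample times.

If $h_l=1$, then (c) is impossible, because both sensors have only nonzero coordinates.

If $h_l=2$, the interval $J_l$ contains two consecutive sample times, one for each sensor. Let $g,g'$ be the two nonzero entries of $G_l$, in positions $(j,k)$ and $(j',k')$. Then (c) gives
$$g+g'=0,\qquad \rho_j\bar\rho_k\,g+\rho_{j'}\bar\rho_{k'}\,g'=0.$$
Hence $\rho_j\bar\rho_k=\rho_{j'}\bar\rho_{k'}$. By (a), also $\omega_{jk}=\omega_{j'k'}$. This contradicts the hypothesis. ∎

## 4. Proof of Theorem 2

**(a)** Let $\mathcal B$ be the set of $K$ for which the rows $\phi e^{tK}$, $0\le t<4n-4$, fail to do phase retrieval. It is closed, because the Hermitian matrices of norm one and rank at most two form a compact set.

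Almost every $K$ has simple, collision-free spectrum and no eigenvector annihilated by $\phi$. Such a $K$ satisfies condition (3) of Theorem 1, so the ray through it meets $\mathcal B$ in a countable set. Integration in polar coordinates shows that $\mathcal B$ is null. The exponential map is smooth and its image contains every invertible matrix. Hence the bad matrices $A$ also form a null set.

**(b)** Like Li [11], we use a Schur complement chart and the implicit function theorem. The starting point must be different here, because the rows have to form an orbit.

Put $p=n-1$ and index coordinates by $0,\dots,p$. After a change of basis, $\phi=(1,\dots,1)$. Consider
$$A=\operatorname{diag}(\varepsilon^{-j}\zeta_j),$$
with $\varepsilon>0$ small and $\zeta_j\in\mathbb C$ near $\zeta_j^0=e^{ij}$. We seek a Hermitian matrix of rank two of the form
$$H_{jk}=\varepsilon^{(j+k)(j+k-1)}h_{jk},\qquad h_{00}=1.$$

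*The unknowns.* These are the remaining border entries of the Hermitian matrix $h$, meaning those with an index in $\{0,p\}$. Each antidiagonal $j+k=m$, $1\le m<2p$, has exactly one border entry $z_m\in\mathbb C$ above the diagonal. Together with $h_{pp}\in\mathbb R$, this gives $4p-1$ real unknowns.

*The rank condition.* Up to scaling rows and columns, $H$ equals $(\varepsilon^{2jk}h_{jk})$. Suppose $z_p=h_{0p}\ne0$. For small $\varepsilon$, the principal block with indices $\{0,p\}$ is invertible. Its Schur complement vanishes if, for $0<j,k<p$, we define
$$h_{jk}=\frac{\varepsilon^{2(p^2-jk)}h_{j0}h_{pp}h_{0k}-\varepsilon^{2k(p-j)}h_{j0}h_{0p}h_{pk}-\varepsilon^{2j(p-k)}h_{jp}h_{p0}h_{0k}+\varepsilon^{2(pj+pk-jk)}h_{jp}h_{pk}}{\varepsilon^{2p^2}h_{pp}-|h_{0p}|^2}.$$
Then $H$ is Hermitian of rank two. All the exponents in the numerator are positive. So the interior entries of $h$ extend smoothly to $\varepsilon=0$ and vanish there.

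*The equations.* The first $4n-5=4p-1$ sample equations are
$$\sum_{m=0}^{2p}\varepsilon^{m(m-1-t)}g_m(t)=0\quad(0\le t\le4p-2),\qquad g_m(t)=\sum_{j+k=m}h_{jk}(\zeta_j\bar\zeta_k)^t\in\mathbb R.$$
For odd $t$, the exponent $m(m-1-t)$ is least exactly at $m=(t+1)/2$. For even $t$, it is least exactly at $m=t/2$ and $m=t/2+1$. Divide each equation by its least power of $\varepsilon$. The resulting system is smooth at $\varepsilon=0$, where it becomes
$$g_m(2m-2)=-g_{m-1}(2m-2)\quad(1\le m\le2p),\qquad g_m(2m-1)=0\quad(1\le m<2p).\tag{4}$$

*Solving the limit system.* At $\varepsilon=0$ and $\zeta=\zeta^0$, we have $g_0=1$, $g_{2p}=h_{pp}$, and
$$g_m(t)=2\operatorname{Re}(z_m\eta_m^t)\qquad(1\le m<2p),$$
where each $\eta_m$ is unimodular and not real. Two consecutive values of $g_m$ therefore determine $z_m$. So (4) is a block triangular affine system in $z_1,\dots,z_{2p-1},h_{pp}$ with invertible linear part.

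For $1\le m<2p$, the recurrence $g_m(t+1)+g_m(t-1)=2\operatorname{Re}(\eta_m)g_m(t)$ and (4) give $g_m(2m)=-g_m(2m-2)$. By induction, the solution has $g_m(2m-2)=-1$. In particular $z_p\ne0$, as required.

*Conclusion.* The implicit function theorem gives a solution for every $(\varepsilon,\zeta)$ near $(0,\zeta^0)$. Fix a small $\varepsilon>0$. Every matrix sufficiently near $\operatorname{diag}(\varepsilon^{-j}\zeta_j^0)$ has simple eigenvalues $\varepsilon^{-j}\zeta_j$ with $\zeta$ near $\zeta^0$, and has an eigenbasis in which $\phi=(1,\dots,1)$. For all these matrices, the first $4n-5$ rows fail to do phase retrieval. ∎

This open set contains $e^K$ for some collision-free $K$ with simple spectrum, and then contains $e^{\tau K}$ for all $\tau$ near $1$. So the count $\nu(d_\phi)$ for diagonalizable $K$ in Theorem 1 cannot be lowered for any value of $d_\phi$.

## 5. Proof of Theorem 5

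Discard the indices with $\phi P_j=0$ and write $d=d_\phi$. Here $\omega_{jk}=\kappa_j-\kappa_k$. Let $B$ be a $d\times d$ matrix over $\Omega$, of rank at most two, such that
$$\operatorname{tr}B+\sum_{j\ne k}q^{t\omega_{jk}}B_{jk}=0\qquad(0\le t<6d-9).\tag{5}$$
We claim that the trace and all off-diagonal entries of $B$ vanish.

Suppose not. With $w_{jk}=\log|B_{jk}|$, put
$$M_0(t)=\max\Bigl(\log|\operatorname{tr}B|,\ \max_{j\ne k}\bigl(w_{jk}+t\ell(\omega_{jk})\bigr)\Bigr).$$
By nonresonance, the affine functions in this maximum have distinct slopes. By (5), the maximum is attained at least twice at each sample time. So $M_0$ has at least $6d-8$ affine pieces.

At most two indices $j$ satisfy $w_{jj}>\inf M_0$. Indeed, if three did, choose $t$ with $M_0(t)$ smaller than all three values $w_{jj}$. For any nonidentity permutation $\pi$ of these indices, $\sum_j\omega_{j\pi(j)}=0$, and hence
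$$\sum_jw_{j\pi(j)}=\sum_j\bigl(w_{j\pi(j)}+t\ell(\omega_{j\pi(j)})\bigr)<\sum_jw_{jj}.$$
The corresponding principal minor would be nonzero, which is impossible.

Delete two rows of $B$, including every row with $w_{jj}>\inf M_0$. In the remaining $(d-2)\times d$ matrix, all the functions $w_{jk}+t\ell(\omega_{jk})$ lie below $M_0$, including the diagonal ones. So any remaining off-diagonal entry that supplies a piece of $M_0$ is dominant for this smaller matrix. By Lemma 7 there are at most $4d-8$ such entries. (There are none if the smaller matrix is empty or zero.)

The deleted rows supply at most $2(d-1)$ pieces, and the trace supplies at most one. The total is at most $6d-9$, a contradiction. This proves the claim.

Lemma 8 transfers the claim to $\mathbb C$ for generic $\tau$. Applying it to
$$B_{jk}=\phi P_j(xx^*-yy^*)P_k^*\phi^*$$
proves the first assertion.

For the second, put $x_j=\phi P_jx$ and $y_j=\phi P_jy$. When $d_\phi=n$, these are coordinates on $\mathbb C^n$. We have shown that $x_j\bar x_k=y_j\bar y_k$ for $j\ne k$. If $x$ has at least three nonzero coordinates, it follows that $y$ has the same support. On that support, the ratios $\theta_j=y_j/x_j$ satisfy $\theta_j\bar\theta_k=1$ for $j\ne k$. Comparing any two indices with a third shows that the $\theta_j$ are all equal, and hence unimodular. ∎

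## 6. Proof of Theorem 6

Writing $u=x+y$ and $v=x-y$ shows that real rows $\psi$ fail to do phase retrieval exactly when some nonzero real $u,v$ satisfy $(\psi u)(\psi v)=0$ for all $\psi$.

**(1)⇔(2).** The tensors $\phi A^t\otimes\phi A^t$ form an orbit of a linear map in the symmetric square of an $r_\phi$-dimensional space. The first $r_\phi(r_\phi+1)/2$ of them therefore span all the others.

**(1)⇒(3).** Suppose eigenvectors $u,v$ of $A^m$ violate (3). Then, for every $\phi$ and every $t\ge0$, the real row $\phi A^t$ annihilates $u$ or $v$. Replace each of $u,v$ by a nonzero real or imaginary part. This contradicts (1).

**(3)⇒(1).** We use the Skolem–Mahler–Lech theorem [6] in the following form. Suppose the characteristic roots of a complex linear recurrence are nonzero and no ratio of two distinct roots is a root of unity. Then any sequence satisfying the recurrence is identically zero or has finitely many zeros. By the choice of $m$, the eigenvalues of $A^m$ satisfy this hypothesis.

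Suppose $u,v\ne0$ and $(\phi A^tu)(\phi A^tv)=0$ for all $\phi$ and $t$. For each $\phi$ and $0\le s<m$, one of the sequences
$$k\mapsto\phi A^{s+mk}u,\qquad k\mapsto\phi A^{s+mk}v$$
has infinitely many zeros, and so vanishes identically. Thus each $\phi A^s$ annihilates one of the two complex $A^m$-invariant subspaces generated by $u$ and by $v$. Choosing an eigenvector of $A^m$ in each subspace contradicts (3).

**The lower bound.** Let $a=\lfloor n/2\rfloor$ and $b=n-a$. On $\mathbb R^a\oplus\mathbb R^b$, let $A$ be the direct sum of the cyclic shift and $\operatorname{diag}(2,\dots,b+1)$. Use the sensor
$$\phi_0=(1,0,\dots,0\,;\,1,\dots,1),$$
together with $2a-1$ sensors supported on $\mathbb R^a$, any $a$ of which are independent.

Here $m=a$. The eigenvectors of $A^a$ are the nonzero vectors of $\mathbb C^a$ and the nonzero multiples of coordinate vectors of $\mathbb C^b$. Each vector of the first kind is annihilated by at most $a-1$ of the extra sensors, so any two are detected by a common sensor. Each vector of the first kind is also detected by some $\phi_0A^s$ with $s<a$, and every such row detects all vectors of the second kind. So (3) holds.

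Choose a coordinate vector $u\in\mathbb R^a$ such that $\phi_0A^tu\ne0$ only when $t\equiv-1\pmod a$. Choose $0\ne v\in\mathbb R^b$ satisfying the $b-1$ equations $\phi_0A^{ja-1}v=0$, $1\le j<b$. The extra sensors annihilate the whole orbit of $v$. Hence $(\phi A^tu)(\phi A^tv)=0$ for every sensor and all $0\le t\le ab-2$. At least $ab=\lfloor n^2/4\rfloor$ time levels are therefore needed. ∎

## 7. Explicit examples

Property (G2) gives examples with no generic choices.

**One orbit in every dimension.** For $\kappa_j=j+ij^2$, the number $\omega_{jk}=(j+k)+i(j^2-k^2)$ determines $(j,k)$. By Theorem 1 with $\tau=1$, for every $n\ge2$ the numbers
$$\Bigl|\sum_{j=1}^nx_je^{t(j+ij^2)}\Bigr|,\qquad t=0,\dots,4n-5,$$
determine every $x\in\mathbb C^n$ up to phase.

**The free Schrödinger equation on a path.** Let $\Delta$ be the graph Laplacian of the path with vertices $0,\dots,n-1$, where $n\ge5$ is coprime to $6$. Then every $x\in\mathbb C^n$ is determined up to phase by the $4n-4$ numbers
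$$\bigl|(e^{-it\Delta}x)(t\bmod2)\bigr|,\qquad t=0,\dots,4n-5.$$
As noted in [8], the criterion given there never applies to an unperturbed graph Laplacian.

To prove the statement, recall that the eigenvalues of $\Delta$ are $2-2\cos\theta_j$, where $\theta_j=j\pi/n$ and $0\le j<n$. No eigenvector vanishes at vertex $0$, and the eigenvalue equation at that vertex gives $\rho_j=2\cos\theta_j-1$.

For $K=-i\Delta$ we have $\omega_{jk}=i(\rho_j-\rho_k)$. So $(\omega_{jk},\rho_j\rho_k)$ determines the unordered pair $\{\rho_j,-\rho_k\}$. The hypotheses of Theorem 4 therefore hold provided $\rho_j+\rho_k\ne0$ for all $j,k$, including $j=k$.

Suppose instead that $\cos\theta_j+\cos\theta_k=1$, and average this equation over Galois conjugates. If $e^{i\theta}$ has order $o$, the average of the conjugates of $\cos\theta$ is the Möbius function of $o$ divided by Euler's totient of $o$. For $\theta_j\ne0$, the order has a prime factor at least $5$, so this average is at most $1/4$. Hence one of the two angles is $0$. The other is then $\pi/2$, which is impossible for odd $n$.

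**Scope.** These are uniqueness theorems, and we give no reconstruction algorithm or quantitative stability bound. We do not claim that the factor $2\mu-1$ or the count $6d_\phi-9$ is optimal. Theorem 2 determines the threshold for almost every matrix; it does not exclude particular orbits that need fewer samples.
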